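\documentclass[11pt, reqno]{amsart}
\usepackage[includehead,includefoot,margin=22mm]{geometry}
\usepackage{amssymb,amsmath,amsfonts,mathrsfs}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\newtheorem*{thmC}{Theorem C}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\Xt}{\widetilde{X}}
\newcommand{\Orb}{{\rm Orb}}

\title[Contraction maps of torus actions of complexity one]
{Intersection cohomology and contraction maps \\ in complexity one: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
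\begin{abstract}
Agustin Vicente, Bonala and Langlois determined the summands in the decomposition theorem for the contraction map of a torus action of complexity one: they are unshifted, have constant coefficients, and have supports of even codimension. We give a short proof of this theorem, including the values of the multiplicities. It consists in computing the top cohomology of the fibers, which are irreducible curves.
\end{abstract}

\maketitle

{\bf Mathematics Subject Classification (2020)} 14L30, 14M25, 32S60.

\vspace{0.3cm}

{\bf Keywords:} Torus actions, contraction map, intersection cohomology, decomposition theorem.

\section{Introduction}
This note concerns the intersection cohomology of a normal complex variety $X$ on which a torus $\TT=(\CC^{\star})^{n}$ acts faithfully. The difference $\dim X-n$ is the \emph{complexity} of the action. In complexity zero $X$ is toric, and its local intersection cohomology is given by the $g$-numbers $g_{j}(\tau)$ of the cones $\tau$ of its fan \cite{DL91, Fie91, BBFK02}. In complexity one, the invariant rational functions define a rational map from $X$ to a smooth projective curve $C$. Normalizing the closure of its graph produces the \emph{contraction space} $\Xt$ and the \emph{contraction map} $\pi:\Xt\to X$.

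Agustin Vicente and Langlois computed the intersection cohomology of $\Xt$ for $X$ complete, and began the study of $\pi_{\star}IC_{\Xt}$ \cite{AL18, AL21}. This study was completed in their paper with Bonala \cite{ABL}, whose main theorem we reprove here. Let $E\subset X$ be the image of the exceptional locus of $\pi$. We write $\Orb(E)$ for its set of orbits, and $\Orb_{\rm even}(E)$ for those of even codimension in $X$. Each $O\in\Orb(E)$ determines a cone $\tau_{O}$ of dimension ${\rm codim}\,O-1$, spanned by the one-parameter subgroups under which a general point of $X$ has its limit in $O$ (see Remark \ref{rem-cone}).

\begin{thmA}[See Theorem \ref{theo-main}]
For every normal variety $X$ with a torus action of complexity one,
$$\pi_{\star}IC_{\Xt}\simeq IC_{X}\oplus\bigoplus_{O\in\Orb_{\rm even}(E)}(\iota_{O})_{\star}IC_{\bar{O}}^{\oplus s_{O}},\qquad s_{O}=g_{\dim\tau_{O}-1}(\tau_{O}),$$
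where $\iota_{O}$ denotes the inclusion of $\bar{O}$ in $X$.
\end{thmA}

This is \cite[Theorem A]{ABL}, with the multiplicities found in \cite[Subsection 5.3]{ABL}. The variety $X$ need not be complete or quasi-projective, and the stabilizers need not be connected. Theorems B and C of \cite{ABL} follow from it and from the known Betti numbers of $\Xt$. We write $P_{Z}(t)=\sum_{j}\dim IH^{j}(Z;\QQ)\,t^{j}$.

\begin{thmB}[See Corollary \ref{cor-odd}]
A complete variety with a torus action of complexity one is rational exactly when its intersection cohomology is concentrated in even degrees.
\end{thmB}

\begin{thmC}[See Corollary \ref{cor-betti}]
In the setting of Theorem A,
$$P_{X}(t)=P_{\Xt}(t)-\sum_{O\in\Orb(E)}g_{\dim\tau_{O}-1}(\tau_{O})\,t^{\dim\tau_{O}+1}P_{\bar{O}}(t).$$
\end{thmC}

The proof of Theorem A in \cite{ABL}, which is the only one we know of, has two stages.
\begin{itemize}
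\item[$(1)$] The local systems are treated by pulling back intersection cohomology complexes along finite quotients. This involves equivariant resolution of singularities, the decomposition theorem for toric maps \cite{CMM18}, a slice theorem and Seifert torus bundles \cite[Section 3]{ABL}.
\item[$(2)$] The shifts and the odd codimensions are excluded by a reduction to connected stabilizers and an induction on $\dim X$. The induction uses Poincar\'e duality and the Poincar\'e polynomials of affine charts and of their contraction spaces \cite[Subsection 5.2]{ABL}.
\end{itemize}
We replace both stages by one computation (Lemma \ref{lem-top}). Over a dense open subset $U\subset C$, the preimage of $O$ is the product of $U$ with a toric orbit, and the fibers of $\pi$ over $O$ are irreducible curves. The support condition for $IC_{\Xt}$ then shows that, along $O$, the complex $\pi_{\star}IC_{\Xt}$ has no cohomology in degrees $>-\dim O$. In degree $-\dim O$ one finds the group $H^{2}_{c}$ of a smooth connected curve with constant coefficients of rank $s_{O}$. The first fact determines the shifts and the supports, and the second determines the local systems. The only deep results we use are the general decomposition theorem and the vanishing of the odd $g$-numbers of a cone. Both are also used in \cite{ABL}. Our proof of Theorem A needs no polyhedral divisors and no result from \cite{AL18, AL21, ABL}.

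Several ingredients have earlier sources. Reading the local systems from the top cohomology of the fibers is the method of Borho and MacPherson for semi-small maps \cite{BoM83}; see also \cite[Section 4.2]{CM09}. The closest precedent is \cite[Theorem 1.1(iii)]{AL21}, where that theory gives Theorem A when $\Xt$ is rationally smooth. Our observation is that, because the fibers are curves, the method still works when $IC_{\Xt}$ has several cohomology sheaves. The use of constant cohomology sheaves to exclude monodromy is familiar from the toric case \cite{BrM99, CMM18}. The geometric facts we need are also known: the toroidal structure of $\Xt$ goes back to \cite[Chapter IV]{KKMS73}, and the orbits of $E$ and the fibers of $\pi$ are described in \cite[Section 16]{Tim11} and \cite[Section 3]{AL21}. We prove these facts directly.

Section \ref{sec-prelim} states the standard results that we use. Section \ref{sec-geom} describes the geometry of $\pi$. Section \ref{sec-top} contains the proof of Theorem A and its two consequences. The results of \cite{ABL} on weight matrices and trinomial hypersurfaces are not discussed here.

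\subsection{Convention}
Varieties are irreducible, separated and defined over $\CC$. Sheaves are sheaves of $\QQ$-vector spaces in the Euclidean topology, while open and closed subsets refer to the Zariski topology. Direct images of complexes are derived. Torus actions are taken to be faithful, as one may always divide by the kernel.

\section{Preliminaries}\label{sec-prelim}
We fix the notation and list the results quoted in the proof of Theorem A.

\subsection{Intersection cohomology}
Let $\mathscr{L}$ be a local system on a smooth dense open subset of a variety $Z$. The complex $IC_{Z}(\mathscr{L})$ restricts to $\mathscr{L}[\dim Z]$ on this subset, and does not change when the subset is shrunk. We put $IC_{Z}=IC_{Z}(\QQ)$, and usually omit direct images under closed immersions. We need two basic properties \cite{GM83, BBD82}.
\begin{itemize}
\item[(IC1)] For $j>-\dim Z$, the support of $\HH^{j}(IC_{Z}(\mathscr{L}))$ is empty or of dimension $<-j$.
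\item[(IC2)] If $f:Y\to Z$ is smooth of relative dimension $r$, then $IC_{Y}\simeq f^{\star}IC_{Z}[r]$.
\end{itemize}

\begin{theorem}[{\cite[Th\'eor\`eme 6.2.5]{BBD82}, \cite[Theorem 1.6.1]{CM09}}]\label{theo-bbd}
For a proper morphism of varieties $f:Y\to X$, the complex $f_{\star}IC_{Y}$ is a finite direct sum of complexes $IC_{Z}(\mathscr{L})[k]$, with $Z\subset X$ a closed subvariety, $\mathscr{L}$ a simple local system and $k\in\mathbb{Z}$.
\end{theorem}

The complex $f_{\star}IC_{Y}$ is Verdier self-dual. So if $IC_{Z}(\mathscr{L})[k]$ is a direct summand, then its dual $IC_{Z}(\mathscr{L}^{\vee})[-k]$ is one too.

\subsection{Toric varieties}\label{sec-toric}
(cf. \cite{CLS11}) Let $M$ and $N$ be the lattices of characters and of one-parameter subgroups of $\TT$. A strictly convex polyhedral cone $\sigma\subset N_{\QQ}$ defines the toric variety $X_{\sigma}={\rm Spec}\,\CC[\sigma^{\vee}\cap M]$. Its orbits are the varieties $O(\tau)={\rm Spec}\,\CC[\tau^{\perp}\cap M]$, where $\tau$ is a face of $\sigma$. Restriction to $O(\tau)$ keeps the monomials with exponent in $\tau^{\perp}$ and kills the others. The stabilizer of a point of $O(\tau)$ is the subtorus $\TT_{\tau}$ corresponding to the linear span of $\tau$. In particular, distinct faces of $\sigma$ give distinct subtori.

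The open subset $X_{\tau}\subset X_{\sigma}$ is a product $O(\tau)\times V_{\tau}$, where $V_{\tau}$ is an affine toric variety of dimension $\dim\tau$ with a fixed point $o$, and the orbit $O(\tau)$ is $O(\tau)\times\{o\}$. The \emph{$g$-numbers} of $\tau$, indexed as in \cite{ABL}, are
$$g_{j}(\tau):=\dim\HH^{j-\dim\tau}(IC_{V_{\tau}})_{o}.$$
From (IC2) and (IC1) respectively, we get
\begin{equation}\label{eq-toric}
\HH^{j-n}(IC_{X_{\sigma}})_{|O(\tau)}\simeq\QQ_{O(\tau)}^{\oplus g_{j}(\tau)},\qquad\text{and}\qquad g_{j}(\tau)=0\ \text{ if }\ j\geq\dim\tau>0.
\end{equation}

\begin{theorem}[{\cite[Theorems 1.1, 1.2]{Fie91}, \cite[Section 6]{DL91}, \cite{BBFK02}}]\label{theo-parity}
We have $g_{j}(\tau)=0$ for odd $j$. Likewise, $IH^{j}(V;\QQ)=0$ for odd $j$ when $V$ is a complete toric variety.
\end{theorem}

\subsection{Complexity-one case}
From now on $X$ is a normal variety of dimension $n+1$ with a faithful $\TT$-action, and $C$ is the smooth projective curve with function field $K=\CC(X)^{\TT}$. By its definition, $\Xt$ comes with a finite equivariant morphism
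$$(\pi,q):\Xt\to X\times C,$$
where $\TT$ acts trivially on $C$. Hence $\pi$ is proper and birational, and its fibers are finite over $C$. By Zariski's Main Theorem, $E$ is the closed $\TT$-stable set of points with one-dimensional fiber, and $\pi$ is an isomorphism over $X\setminus E$.

By Sumihiro's theorem \cite[Section 3, Corollary 2]{Sum74}, finitely many $\TT$-stable affine open subsets cover $X$. We call such subsets \emph{charts}. The contraction space of a chart is its preimage under $\pi$.

\section{Geometry of the contraction map}\label{sec-geom}
The two lemmas of this section describe $\pi$ over a chart. In both of them $X={\rm Spec}\,A$ is affine, with weight decomposition $A=\bigoplus_{m\in M}A_{m}$.

\subsection{The contraction space}
The weights of $A$ generate $M$, since the action is faithful. So every $m\in M$ is the weight of an eigenfunction $\chi^{m}\in\CC(X)^{\star}$. Choosing these first on a basis of $M$, we arrange that $\chi^{m}\chi^{m'}=\chi^{m+m'}$. The $\chi^{m}$ are linearly independent over $K$ and $A_{m}\subset K\chi^{m}$. Thus
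$$A=\CC[f_{1}\chi^{m_{1}},\ldots,f_{r}\chi^{m_{r}}]\subset K[M]\subset\CC(X)$$
for some $f_{i}\in K^{\star}$ and some $m_{i}$ generating the group $M$. Let $\sigma\subset N_{\QQ}$ be the strictly convex cone whose dual is spanned by the $m_{i}$.

\begin{lemma}\label{lem-local}
\begin{itemize}
\item[$(1)$] There is a dense affine open subset $U\subset C$ such that $q^{-1}(U)={\rm Spec}\,\CC[U][\sigma^{\vee}\cap M]=U\times X_{\sigma}$.
\item[$(2)$] The variety $\Xt$ is covered by open subsets that are \'etale over toric varieties.
\end{itemize}
\end{lemma}
\begin{proof}
For any dense affine open subset $U\subset C$, the closure of the graph in $X\times U$ has coordinate ring
$$A_{U}=\CC[U][f_{1}\chi^{m_{1}},\ldots,f_{r}\chi^{m_{r}}],$$
and $q^{-1}(U)$ is its normalization. If all the $f_{i}$ are units on $U$, then $A_{U}=\CC[U][\chi^{m_{1}},\ldots,\chi^{m_{r}}]$, whose normalization is $\CC[U][\sigma^{\vee}\cap M]$. This gives $(1)$.

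For $(2)$, take $z\in C$ and a uniformizer $u$ at $z$, and put $a_{i}={\rm ord}_{z}(f_{i})$. Choose an affine neighborhood $U$ of $z$ on which $u:U\to\mathbb{A}^{1}$ is \'etale and the $f_{i}u^{-a_{i}}$ are units. By flatness,
$$A_{U}=\CC[U]\otimes_{\CC[u]}\CC[u,u^{a_{1}}\chi^{m_{1}},\ldots,u^{a_{r}}\chi^{m_{r}}].$$
The second factor is generated by monomials, so its normalization defines a toric variety. As normalization commutes with \'etale base change, $q^{-1}(U)$ is \'etale over this variety.
\end{proof}

\subsection{The fibers}
Fix $U$ as in Lemma \ref{lem-local}(1).

\begin{lemma}\label{lem-fiber}
For each $O\in\Orb(E)$ there is a nonzero face $\tau$ of $\sigma$ with the following properties.
\begin{itemize}
\item[$(1)$] We have $\pi^{-1}(O)\cap q^{-1}(U)=U\times O(\tau)$ and $\dim O=n-\dim\tau$.
\item[$(2)$] The restriction $p:U\times O(\tau)\to O$ of $\pi$ is smooth, and its fibers are connected curves.
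\end{itemize}
\end{lemma}
\begin{proof}
$(1)$ Let $H\subset\TT$ be the common stabilizer of the points of $O$. For $y\in\pi^{-1}(O)$, the group $H$ permutes the finite fiber of $(\pi,q)$ through $y$, so the stabilizer of $y$ has finite index in $H$. If $y\in U\times O(\tau)$, this forces $\TT_{\tau}$ to be the neutral component of $H$. Hence at most one face $\tau$ occurs, and $\dim O=n-\dim\tau$.

On the other hand, a fiber of $\pi$ over $O$ is one-dimensional and finite over $C$, so it maps onto $C$. The $\TT$-stable set $\pi^{-1}(O)$ therefore meets $\{z\}\times X_{\sigma}$ for every $z\in U$, which gives the equality. Finally $\tau\neq\{0\}$, because $\pi^{-1}(O)$ is not dense in $\Xt$.

$(2)$ The restriction map $A\to\CC[U\times O(\tau)]=\CC[U][\tau^{\perp}\cap M]$ identifies $\CC[\bar{O}]$ with
\begin{equation}\label{eq-closure}
B=\bigoplus_{m\in\tau^{\perp}\cap M}A_{m}=A^{\TT_{\tau}}.
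\end{equation}
Let $L$ be the function field of $U\times O(\tau)$. The inclusion $\CC[U][\tau^{\perp}\cap M]\subset K[M]$ makes $L$ a subfield of $\CC(X)^{\TT_{\tau}}$. An element of $L$ that is integral over $B$ lies in $A$, by normality, and is $\TT_{\tau}$-invariant. So it lies in $B$. Clearing denominators, we see that $\CC(O)={\rm Frac}\,B$ is algebraically closed in $L$.

It follows that the general fiber of $p$ is irreducible \cite[4.5.9, 9.7.7]{EGA}, of dimension one by $(1)$. Moreover $p$ is smooth over a dense open subset of $O$, by generic smoothness. Since $p$ is equivariant and $O$ is an orbit, both properties hold over all of $O$.
\end{proof}

\begin{remark}\label{rem-cone}
The face $\tau$ determines the orbit $O=\pi(U\times O(\tau))$. Hence $\Orb(E)$ is finite, also when $X$ is not affine. Recall that $v\in N$ is in the relative interior of $\tau$ if and only if $v(t)$ has a limit in $O(\tau)$ as $t\to0$. By $(1)$ and the properness of $\pi$, this holds if and only if $v(t)\cdot x$ has a limit in $O$ for general $x\in X$. So $\tau$ does not depend on the chart containing $O$, and we denote it by $\tau_{O}$.
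\end{remark}

\section{Topology of the contraction map}\label{sec-top}
We return to an arbitrary normal $X$, prove Theorem A, and deduce Theorems B and C.

\subsection{The summands}
Here is the statement to be proved.

\begin{theorem}\label{theo-main}
For $O\in\Orb(E)$ put $s_{O}=g_{\dim\tau_{O}-1}(\tau_{O})$. Then
$$\pi_{\star}IC_{\Xt}\simeq IC_{X}\oplus\bigoplus_{O\in\Orb(E)}(\iota_{O})_{\star}IC_{\bar{O}}^{\oplus s_{O}},$$
and $s_{O}=0$ whenever $O$ has odd codimension in $X$.
\end{theorem}

The proof rests on the following computation.

\begin{lemma}\label{lem-top}
Let $O\in\Orb(E)$ and $e=\dim O$. The sheaf $\HH^{j}(\pi_{\star}IC_{\Xt})_{|O}$ is zero for $j>-e$, and is constant of rank $s_{O}$ for $j=-e$.
\end{lemma}
\begin{proof}
We replace $X$ by a chart containing $O$ and use the notation of Lemma \ref{lem-fiber}, so that $n=e+\dim\tau$. Put $W=U\times O(\tau)$ and $\HH^{b}=\HH^{b}(IC_{\Xt})$. These sheaves have three properties.
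\begin{itemize}
\item[(i)] \emph{On $\pi^{-1}(O)$, the sheaf $\HH^{b}$ vanishes for $b\geq-e$.} Indeed, its support is $\TT$-stable and has dimension $<e$ by (IC1), whereas every orbit in $\pi^{-1}(O)$ maps onto $O$.
\item[(ii)] \emph{On $W$, it vanishes for $b\geq-e-1$, and is constant of rank $s_{O}$ for $b=-e-2$.} Indeed, by (\ref{eq-toric}) and by (IC2) for the projection $U\times X_{\sigma}\to X_{\sigma}$, it is constant of rank $g_{b+n+1}(\tau)$.
\item[(iii)] \emph{It vanishes everywhere if $b+n+1$ is odd.} This follows from Lemma \ref{lem-local}(2), (IC2) and Theorem \ref{theo-parity}.
\end{itemize}
Consider the spectral sequence
$$\mathsf{E}_{2}^{a,b}=(R^{a}\pi_{\star}\HH^{b})_{|O}\ \Longrightarrow\ \HH^{a+b}(\pi_{\star}IC_{\Xt})_{|O}.$$
The fibers are curves, so by proper base change only $a=0,1,2$ occur. The differential $d_{2}$ changes $b$ by one, hence is zero by (iii). Thus the sequence degenerates.

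The complement of $W$ in $\pi^{-1}(O)$ lies over the finite set $C\setminus U$, so it is finite over $O$. Finite maps have no higher direct images. The long exact sequence for the open subset $W\subset\pi^{-1}(O)$ therefore shows that
$$R^{a}p_{!}(\HH^{b}_{|W})\to\mathsf{E}_{2}^{a,b}$$
is surjective for $a=1$ and bijective for $a=2$.

Now let $a+b\geq-e$. If $a=0$, then $\mathsf{E}_{2}^{a,b}=0$ by (i). If $a\in\{1,2\}$ and $b\geq-e-1$, then $\mathsf{E}_{2}^{a,b}=0$ by (ii). The only remaining term is
$$\mathsf{E}_{2}^{2,-e-2}\simeq(R^{2}p_{!}\QQ_{W})^{\oplus s_{O}}.$$
By Lemma \ref{lem-fiber}(2), integration along the fibers is an isomorphism $R^{2}p_{!}\QQ_{W}\simeq\QQ_{O}$. The lemma follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{theo-main}]
Decompose $\pi_{\star}IC_{\Xt}$ by Theorem \ref{theo-bbd}. As $\pi$ is an isomorphism over $X\setminus E$, one summand is $IC_{X}$ and the others are supported in $E$. Let $IC_{Z}(\mathscr{L})[k]$ be one of the latter. Since $\Orb(E)$ is finite, some orbit $O$ contains a dense open subset of $Z$. At a general point of $Z$, this summand or its dual has nonzero cohomology in degree $|k|-\dim Z$. Lemma \ref{lem-top} then gives
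$$|k|\leq\dim Z-\dim O\leq0.$$
So $k=0$ and $Z=\bar{O}$. Grouping the summands by support, we obtain
$$\pi_{\star}IC_{\Xt}\simeq IC_{X}\oplus\bigoplus_{O\in\Orb(E)}IC_{\bar{O}}(\mathscr{L}_{O}),$$
where $\mathscr{L}_{O}$ is a local system, possibly zero, on a dense open subset of $O$.

Fix $O$, apply $\HH^{-\dim O}$ to both sides, and restrict to a sufficiently small dense open subset of $O$. A support other than $\bar{O}$ either misses $O$ or strictly contains $\bar{O}$, and in the second case the summand contributes nothing by (IC1). So the right-hand side gives $\mathscr{L}_{O}$. By Lemma \ref{lem-top}, the left-hand side gives the constant sheaf of rank $s_{O}$. This proves the decomposition.

Finally, $\dim\tau_{O}-1={\rm codim}\,O-2$ by Lemma \ref{lem-fiber}(1). So $s_{O}=0$ in odd codimension, by Theorem \ref{theo-parity}.
\end{proof}

The next example shows that Lemma \ref{lem-top} cannot be extended to lower degrees.

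\begin{example}
Let $X\subset\CC^{\star}\times\mathbb{A}^{3}$ be the normal threefold $wy^{2}z=x^{3}+z^{3}$, where $w\in\CC^{\star}$, with the action
$$(s,t)\cdot(w,x,y,z)=(s^{-2}w,tx,sty,tz).$$
Its rational quotient is $[x:z]$. The blow-up of the orbit $O=\{x=y=z=0\}$ is smooth, and $[x:z]$ extends to a morphism on it, of degree two on each exceptional fiber. So this blow-up is $\Xt$, and Theorem \ref{theo-main} reads $\pi_{\star}\QQ_{\Xt}[3]\simeq IC_{X}\oplus\QQ_{O}[1]$.

The fibers over $O$ are smooth plane cubics. The monodromy around $w=0$ is $y\mapsto-y$, which acts trivially on $H^{2}$ and by $-1$ on $H^{1}$. Thus $\HH^{-2}(\pi_{\star}IC_{\Xt})_{|O}$ is not constant. In particular, the constancy in all degrees asserted in the last proof of \cite[Subsection 3.3]{ABL} can fail when stabilizers are disconnected. As shown above, Theorem A requires it only in degree $-\dim O$.
\end{example}

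\subsection{Betti numbers}
The remaining deductions are those of \cite[Section 5]{ABL}.

\begin{corollary}\label{cor-betti}
We have
$$P_{X}(t)=P_{\Xt}(t)-\sum_{O\in\Orb(E)}g_{\dim\tau_{O}-1}(\tau_{O})\,t^{\dim\tau_{O}+1}P_{\bar{O}}(t),$$
and each $\bar{O}$ is a toric variety for a quotient of $\TT$.
\end{corollary}
\begin{proof}
Take hypercohomology in Theorem \ref{theo-main} and use ${\rm codim}\,O=\dim\tau_{O}+1$. Any chart meeting $\bar{O}$ contains $O$, so $\bar{O}$ is normal by (\ref{eq-closure}).
\end{proof}

Suppose that $X$ is complete, and let $\gamma$ be the genus of $C$. The first term is then known from \cite{AL18} and \cite[Theorem 5.1]{AL21}:
\begin{equation}\label{eq-AL}
P_{\Xt}(t)=\bigl((1-c)t^{2}+2\gamma t+1-c\bigr)P_{V}(t)+\sum_{i=1}^{c}P_{V_{i}}(t).
\end{equation}
Here the complete toric variety $V$ is the general fiber of $q$, and $V_{1},\ldots,V_{c}$ are complete toric varieties of dimension $n+1$ attached to the special fibers.

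\begin{remark}
Let the complete variety $X$ be given by a divisorial fan $\mathscr{E}$. In the notation of \cite[Section 5]{ABL}, the polynomial (\ref{eq-AL}) is $h_{\widetilde{\mathscr{E}}}(t)$. By (\ref{eq-closure}), the map $O\mapsto\tau_{O}$ is the bijection $\Orb(E)\to HF(\mathscr{E})$ recalled there, and $P_{\bar{O}}(t)$ is $h({\rm Star}(\mathscr{E},\tau_{O});t^{2})$. With these substitutions Corollary \ref{cor-betti} becomes \cite[Theorem C]{ABL}.
\end{remark}

\subsection{Vanishing in odd degrees}
In this last statement $X$ is allowed to be non-normal.

\begin{corollary}\label{cor-odd}
A complete variety $X$ with a torus action of complexity one is rational if and only if $IH^{j}(X;\QQ)=0$ for all odd $j$.
\end{corollary}
\begin{proof}
Normalization changes neither the function field nor the intersection cohomology \cite{GM83}, so we may take $X$ normal. By Theorem \ref{theo-parity}, the sum in Corollary \ref{cor-betti} is an even polynomial, and so are $P_{V}$ and the $P_{V_{i}}$. By (\ref{eq-AL}), the odd part of $P_{X}(t)$ is then $2\gamma tP_{V}(t)$, which vanishes exactly when $\gamma=0$. Lemma \ref{lem-local}(1) shows that $X$ is birational to $C\times\TT$. By L\"uroth's theorem, this variety is rational exactly when $\gamma=0$.
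\end{proof}

\end{document}
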